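\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\BA}{\mathrm{BA}}
\newcommand{\HD}{\dim_H}
\newcommand{\DynD}{\dim_D}
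\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Badly approximable points on self-affine sets]{Badly approximable points on self-affine sets without hyperplane diffuseness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the badly approximable points have full Hausdorff dimension in every Bara\'nski sponge, and in every self-affine carpet with arbitrary overlaps, provided that the set is not contained in a hyperplane. This answers a question of Das, Fishman, Simmons, and Urba\'nski, and removes the irreducibility and distinguishability hypotheses from their theorem. We also extend their lower bound, the dynamical dimension, to all self-affine sets not contained in a hyperplane, with no assumption on the linear parts or on separation. Many of these sets have no hyperplane diffuse subsets. In place of Schmidt's game we use a height function that records how flat the set is at each scale. Finally, we construct a Cantor set in a line that contains exactly one badly approximable point.
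\end{abstract}

\maketitle

Let $d\geq 1$. A point $x\in\R^d$ is \emph{badly approximable} if for some $c>0$ we have
\[
\Big|x-\frac pq\Big|\geq \frac{c}{q^{1+1/d}}\qquad\text{for all }p\in\Z^d,\ q\in\N .
\]
By Dirichlet's theorem, no point satisfies such an inequality with a smaller exponent. The set $\BA_d$ of badly approximable points has measure zero and Hausdorff dimension $d$ \cite{Schmidt}, and it misses every rational affine hyperplane. One expects it to have full dimension inside any reasonable fractal that is not contained in a hyperplane.

This has been confirmed for large classes of conformal fractals \cite{KW,KTV,Fishman,BFKRW,DFSU1}. The first non-conformal result is due to Das, Fishman, Simmons, and Urba\'nski \cite{DFSU}. They proved that if $\Lambda$ is an \emph{irreducible Bara\'nski sponge with distinguishable coordinates}, then the Hausdorff dimension of $\Lambda\cap\BA_d$ is at least the \emph{dynamical dimension} of $\Lambda$. Anttila, Fraser, and Koivusalo \cite{AFK} have since treated a class of non-linear carpets. For self-affine sponges, the theorem of \cite{DFSU} appears to be the best result to date; see the recent survey \cite{HHL}.

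There are two obstacles to going further. The first is that the dynamical dimension of a Bara\'nski sponge can be smaller than its Hausdorff dimension when $d\geq3$ \cite{DS}. Whether $\BA_d$ has full dimension in such a sponge is the first open question of \cite[\S5]{DFSU}. The second is more basic. The method of \cite{DFSU} needs subsets of $\Lambda$ that are \emph{hyperplane diffuse}, meaning that no ball of the subset lies in a thin neighborhood of a hyperplane. But a self-affine set may become flatter and flatter as one zooms in on any of its points, and then there are no such subsets.

In this paper we overcome both obstacles. Smooth curves are also flat at small scales, and badly approximable points are known to be abundant on nondegenerate curves and manifolds \cite{BV,Beresnevich,Yang,BNY}. Those proofs rely on tangent directions. We give an argument that needs none, and that applies to all self-affine sets at once.

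\section{Main results}\label{sec:main}

\begin{definition}
An \emph{affine IFS} is a finite family $\Phi=(\phi_a)_{a\in E}$ of maps $\phi_a(x)=M_ax+t_a$ of $\R^d$, with $M_a$ invertible and $\|M_a\|<1$. For a word $u=u_1\cdots u_n$ we put $\phi_u=\phi_{u_1}\circ\cdots\circ\phi_{u_n}$, and $M_u$ is the linear part of $\phi_u$. The \emph{coding map} is $\pi(\omega)=\lim_n\phi_{\omega|n}(0)$, where $\omega|n=\omega_1\cdots\omega_n$. Its image $\Lambda_\Phi=\pi(E^\N)$ is a \emph{self-affine set}. We call $\Lambda_\Phi$ \emph{nonplanar} if it lies in no affine hyperplane. The \emph{dynamical dimension} $\DynD(\Phi)$ is the supremum of $\HD(\pi_*\nu)$ over the ergodic shift-invariant probability measures $\nu$ on $E^\N$.
\end{definition}

\begin{definition}[Cf.\ \cite{DS,DFSU}]\label{def:sponge}
Let $D=\{1,\dots,d\}$, and for $i\in D$ let $(\phi_{i,b})_{b\in A_i}$ be a finite family of contracting similarities of $[0,1]$ into itself. Take $E\subset\prod_iA_i$, and let $\phi_a$ act in the $i$th coordinate by $\phi_{a,i}=\phi_{i,a_i}$. Then $\Lambda_\Phi$ is a \emph{self-affine sponge}, or a \emph{self-affine carpet} if $d=2$. For $I\subset D$, let $\pi_I$ be the projection to the coordinates in $I$, applied to points, letters, or words.

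The set $I$ is \emph{good} if the open boxes $\prod_{i\in I}\phi_{i,a_i}((0,1))$, $a\in\pi_I(E)$, are pairwise disjoint. The sponge is \emph{good} if $\{i\in D:|\phi_{v,i}'|\geq\rho\}$ is good for every word $v$ and every $\rho>0$. It is \emph{Bara\'nski} if for each $i$ the intervals $\phi_{i,b}((0,1))$, $b\in A_i$, are pairwise disjoint.
\end{definition}

Bara\'nski sponges are good, and so are the Lalley--Gatzouras sponges of \cite{DS}. Here is our main result.

\begin{theorem}\label{thm:sponge}
Let $\Lambda_\Phi\subset[0,1]^d$ be a nonplanar self-affine sponge. Suppose that $\Lambda_\Phi$ is good (for instance, Bara\'nski), or that $d=2$. Then
\[
\HD(\Lambda_\Phi\cap\BA_d)=\HD(\Lambda_\Phi).
\]
\end{theorem}

The sponges in the main theorem of \cite{DFSU} are nonplanar, since they have hyperplane diffuse subsets. So Theorem \ref{thm:sponge} has weaker hypotheses and a stronger conclusion, and it answers the question mentioned above affirmatively.

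\begin{example}
Consider the carpet generated by $(x,y)\mapsto(\frac x3,\frac y2)$ and $(x,y)\mapsto(\frac{x+2}3,\frac{y+1}2)$. It appears in \cite[\S1]{DFSU} as a reducible carpet with no hyperplane diffuse subsets. It contains the non-collinear points $(0,0)$, $(1,1)$, and $(\frac13,\frac12)$, and it has dimension $1$ by \cite{McMullen}. Hence its badly approximable points form a set of dimension $1$.
\end{example}

The inequality of \cite{DFSU} turns out to need no diagonal structure and no separation.

\begin{theorem}\label{thm:affine}
Let $\Phi$ be any affine IFS on $\R^d$ such that $\Lambda_\Phi$ is nonplanar. Then
\[
\HD(\Lambda_\Phi\cap\BA_d)\geq\DynD(\Phi).
\]
\end{theorem}

Theorem \ref{thm:affine} applies equally to the iterates $\Phi^n=(\phi_u)_{u\in E^n}$, which have the same limit set. So it gives full dimension whenever Bernoulli measures of iterates approximate $\HD(\Lambda_\Phi)$. This is how $\HD(\Lambda_\Phi)$ has been computed for systems with Zariski dense linear parts and the strong open set condition (Li--Pan--Zhang \cite{LPZ}, using \cite{MS}; see \cite{BHR} for $d=2$). The same is true of diagonal systems with distinguishable coordinates and no exact overlaps in any coordinate (Rapaport \cite{Rapaport}). Thus $\BA_d$ has full dimension in the nonplanar sets of these classes too.

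Nonplanarity cannot be replaced by the assumption that the intersection is nonempty. The next result answers the third question of \cite[\S5]{DFSU}, which asks for a dynamically defined fractal that meets $\BA_d$, but not in full dimension.

\begin{proposition}\label{prop:one}
There is a Bara\'nski carpet of positive dimension, contained in a line, that has exactly one badly approximable point.
\end{proposition}

We sketch the proofs. Consider the lattice of affine functions with integer coefficients. A piece $K$ of the fractal, of diameter $s$, gives this lattice one norm for each $r\leq s$, namely the supremum on the $r$-neighborhood of $K$. To produce a badly approximable point it suffices to exclude short vectors for $r=s$. When $K$ is flat this cannot be done one step at a time, since all of $K$ may lie very near a rational hyperplane. However, such a hyperplane is detected well in advance by the norms with $r$ much smaller than $s$. We combine all the norms into one height function, and show that it decreases on average when we pass to a random smaller piece. This gives a general criterion (Theorem \ref{thm:tree}), which also applies to friendly measures (Corollary \ref{cor:friendly}). To use it, we build measures on $\Lambda_\Phi$ by alternating long words, which carry the dimension, with short words, which move away from hyperplanes.

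Several ideas are borrowed. The use of a second family of norms, with a tolerance that grows along the family, is modeled on the auxiliary diagonal action of Beresnevich, Nesharim, and Yang \cite{BNY}. Height functions built from covolumes come from \cite{EMM,EM}. Passing to long typical words separated by a short word is the strategy of \cite{DFSU}, and in Theorem \ref{thm:affine} we select the words as in Katok's construction of horseshoes \cite{Katok}. The use of non-invariant measures follows \cite{DS}. We note that the results of \cite{DFSU} hold for all hyperplane absolute winning sets, whereas our argument is specific to $\BA_d$.

\medskip
\noindent{\bf Outline of the paper.} Section \ref{sec:tree} contains the Diophantine argument. In Section \ref{sec:affine} we introduce the measures to which it is applied, and prove a variational principle for carpets with overlaps. Theorems \ref{thm:sponge} and \ref{thm:affine} are proved in Section \ref{sec:proofs}, and Section \ref{sec:open} lists what remains open. Proposition \ref{prop:one} is proved in Appendix \ref{app}.

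\begin{convention}
We write $A\lesssim B$ if $A\leq CB$ for some constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. A measure $\mu$ on $\R^d$ is \emph{$\delta$-Frostman} if $\mu(B(z,\rho))\lesssim\rho^\delta$ for all $z\in\R^d$ and $0<\rho\leq1$.
\end{convention}

\section{Decaying trees and a height function}\label{sec:tree}

Let $\cF$ be the $(d+1)$-dimensional space of affine functions $\R^d\to\R$, and let $\Gamma\subset\cF$ be the lattice of those with integer coefficients. By Khintchine's transference principle \cite[Chapter IV]{Schmidt}, $x\in\BA_d$ if and only if
\begin{equation}\label{dual}
\inf\{|f(x)|\,|\nabla f|^d: f\in\Gamma\text{ nonconstant}\}>0 .
\end{equation}

\begin{definition}
Let $(\Omega,\mu)$ be a probability space and $\pi:\Omega\to\R^d$ a measurable map. Let $\cP_0=\{\Omega\},\cP_1,\cP_2,\dots$ be successively finer finite partitions into sets of positive measure. To each $P\in\cP_n$ attach a compact set $K_P\supset\pi(P)$, contained in the set attached to the parent of $P$. (We distinguish atoms of different levels even if they are equal as sets.) Put $\|f\|_P=\max_{K_P}|f|$ and $s_P=e^{-n}$. These data form a \emph{decaying tree} if there are $C\geq1$ and $\alpha>0$ such that for every atom $P$:
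\begin{enumerate}
\item[(T1)] $C^{-1}s_P\leq\diam(K_P)\leq Cs_P$;
\item[(T2)] $\mu(P')\geq C^{-1}\mu(P)$ for every child $P'$ of $P$;
\item[(T3)] $\mu\{\omega\in P:|f(\pi(\omega))|\leq t\|f\|_P\}\leq Ct^\alpha\mu(P)$ for all $f\in\cF\setminus\{0\}$ and $t>0$.
\end{enumerate}
\end{definition}

In (T3), $f$ is compared with its own size on $K_P$, and not with $s_P|\nabla f|$. So the sets $K_P$ may be arbitrarily flat.

\begin{theorem}\label{thm:tree}
For every decaying tree, $K_\Omega\cap\BA_d\neq\emptyset$. If $\pi_*\mu$ is $\delta$-Frostman, then $\HD(K_\Omega\cap\BA_d)\geq\delta$.
\end{theorem}

Until the theorem is proved, implied constants depend only on $d$ and the tree. In particular they do not depend on the parameters $m$ and $Q$ below. Set
\[
\beta=\frac\alpha2,\qquad \eta=\frac1{2d(d+1)}.
\]
Given $m\geq1$ and $P\in\cP_n$, let $P'\subset P$ denote a random element of $\cP_{n+m}$, chosen with probability $\mu(P')/\mu(P)$. We write $\EE$ for the expectation. By (T3), $\|\cdot\|_P$ is a norm on $\cF$, and for $f\neq0$ we have
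\begin{equation}\label{basic}
C^{-(m+1)/\alpha}\leq\frac{\|f\|_{P'}}{\|f\|_P}\leq1,\qquad \EE\Big(\frac{\|f\|_P}{\|f\|_{P'}}\Big)^\beta\leq1+C .
\end{equation}
For the lower bound, apply (T3) with $t=\|f\|_{P'}/\|f\|_P$ and use (T2). For the expectation, use $\|f\|_{P'}\geq|f\circ\pi|$ on $P'$ and integrate (T3).

Let $R_P=\{e^{-j}s_P:j=0,1,2,\dots\}$. For $r\in R_P$, use John's theorem to fix a Euclidean norm on $\cF$ with
\[
\|f\|_{P,r}\asymp\max(\|f\|_P,\,r|\nabla f|).
\]
A subspace $W\subset\cF$ is \emph{rational} if it is spanned by $W\cap\Gamma$. Let $\Delta_{P,r}(W)$ be the covolume of $W\cap\Gamma$ in $W$ for this norm, with $\Delta_{P,r}(0)=1$. If $\dim W=k$, put
\[
\psi_{P,r}(W)=\Big(\frac r{s_P}\Big)^{\eta}\,\frac{\big(r^{1-1/d}s_P^{2\eta}\big)^k}{\Delta_{P,r}(W)} .
\]
For $r=s_P$ this is $s_P^{kd/(d+1)}/\Delta_{P,r}(W)$, the usual normalization. The next lemma is the key step. It says that each subspace improves on average, if it is compared with its own worst value of $r$.

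\begin{lemma}\label{lem:one}
Let $P$ be an atom and $W$ a rational subspace of dimension $k$.
\begin{enumerate}
\item[(i)] If $k=0$ or $k=d+1$, then $\psi_{P,r}(W)\lesssim(r/s_P)^\eta$ for all $r\in R_P$.
\item[(ii)] If $1\leq k\leq d$, there is $r_*=r_*(P,W)\in R_P$ such that for all $m\geq1$ and all $r\in R_P$ with $r\leq e^{-m}s_P$,
\[
\EE\,\psi_{P',r}(W)^\beta\lesssim e^{-\beta\eta m}\,e^{-\beta\eta|\log(r/r_*)|}\,\psi_{P,r_*}(W)^\beta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s=s_P$. Part (i) is trivial for $k=0$. For $k=d+1$, use (T1) to choose $x,y\in K_P$ with $|y-x|\asymp s$, and let $\mathbf e=(y-x)/|y-x|$. Then $\|f\|_{P,r}\gtrsim|f(x)|+s|\nabla f\cdot\mathbf e|+r|\nabla f|$. Hence $\Delta_{P,r}(\cF)\gtrsim sr^{d-1}$, which gives $\psi_{P,r}(\cF)\lesssim(r/s)^{\eta+1-1/d}\leq (r/s)^\eta$.

For (ii), let $f_1,\dots,f_k$ be a basis of $W\cap\Gamma$, and put
\[
\mathbf a=\nabla f_1\wedge\cdots\wedge\nabla f_k,\qquad \mathbf b(x)=\sum_{i=1}^k(-1)^{i-1}f_i(x)\bigwedge_{j\neq i}\nabla f_j .
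\]
Let $a=|\mathbf a|$ and $b_P=\max_{K_P}|\mathbf b|$. The covolume of $W\cap\Gamma$ for the norm $|f|_{x,r}=(f(x)^2+r^2|\nabla f|^2)^{1/2}$ equals $r^{k-1}(r^2a^2+|\mathbf b(x)|^2)^{1/2}$. Since $\|f\|_{P,r}\gtrsim|f|_{x,r}$ for all $x\in K_P$, we get
\begin{equation}\label{lower}
\Delta_{P,r}(W)\gtrsim r^{k-1}\max(ra,b_P),
\end{equation}
and similarly for $P'$. Checking on the basis, we also see that
\begin{equation}\label{wedge}
\nabla f\wedge\mathbf b(x)=f(x)\,\mathbf a\qquad(f\in W).
\end{equation}
The affine map $\mathbf b$ is not identically zero. This follows from \eqref{wedge} if $a\neq0$, and from the positivity of the covolume if $a=0$. So $b_P>0$. There is a unit vector $\mathbf v$ for which $g=\mathbf v\cdot\mathbf b\in\cF$ satisfies $\|g\|_P=b_P$. As $\|g\|_{P'}\leq b_{P'}$, \eqref{basic} gives
\begin{equation}\label{moment}
\EE\,(b_P/b_{P'})^\beta\leq1+C .
\end{equation}

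Let $r_0=\min(s,b_P/a)$, where $b_P/0=\infty$, and let $r_*$ be the smallest element of $R_P$ with $r_*\geq r_0$. We claim that $\|f\|_{P,r_*}\lesssim|f|_{x,r_*}$ for $f\in W$ and $x\in K_P$. If $r_*=s$, this follows from (T1). Otherwise $r_*\geq b_P/a$, and \eqref{wedge} gives $\|f\|_P\leq r_*|\nabla f|$. So the reverse of \eqref{lower} holds for $r=r_*$.

Put $\tau=k/d-\eta\in[\eta,1-\eta]$ and $G(r)=\max(ar^\tau,b_Pr^{\tau-1})$. Since $b_{P'}\leq b_P$, the covolume bounds become
\[
\frac1{\psi_{P,r_*}(W)}\lesssim s^{-(2k-1)\eta}G(r_*),\qquad
\frac1{\psi_{P',r}(W)}\gtrsim(e^{-m}s)^{-(2k-1)\eta}\,\frac{b_{P'}}{b_P}\,G(r).
\]
Now $G(r)=G(r_0)(r_0/r)^{1-\tau}$ for $r\leq r_0$, and $G(r)=G(r_0)(r/r_0)^\tau$ for $r_0<r\leq s$. Since $r_*\asymp r_0$, it follows that $G(r)\gtrsim e^{\eta|\log(r/r_*)|}G(r_*)$. Therefore
\[
\psi_{P',r}(W)\lesssim e^{-\eta m}e^{-\eta|\log(r/r_*)|}\,\frac{b_P}{b_{P'}}\,\psi_{P,r_*}(W),
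\]
and \eqref{moment} completes the proof.
\end{proof}

Given $Q>1$, define
\[
\tilde\psi_{P,r}(W)=Q^{-k(d+1-k)}\psi_{P,r}(W),\qquad H_{P,r}=\max_W\tilde\psi_{P,r}(W),\qquad F(P)=\sum_{r\in R_P}H_{P,r}^\beta ,
\]
where $k=\dim W$. The maximum is over all rational subspaces. It is attained, because only finitely many of them have covolume below a given bound. The quantity $F$ is our height function. It is finite at the root: $\|\cdot\|_{\Omega,r}$ dominates a norm independent of $r$, so $\Delta_{\Omega,r}(W)\gtrsim1$ and $H_{\Omega,r}\lesssim r^\eta$.

\begin{lemma}\label{lem:drift}
There is a constant $C_1$ with the following property. For every $m\geq1$ there is $Q>1$ such that for all atoms $P$,
\[
\EE\,F(P')\leq C_1e^{-\beta\eta m}F(P)+C_1 .
\]
\end{lemma}

\begin{proof}
By \eqref{basic}, there is $B_m\geq1$ such that $B_m^{-1}\leq\psi_{P',r}(W)/\psi_{P,r}(W)\leq B_m$ for all $P,P',W$ and all $r\in R_{P'}$. Let $Q=2B_m^2$. Call $W$ \emph{$r$-critical} if $\tilde\psi_{P,r}(W)>H_{P,r}/Q$. This notion does not depend on $P'$. If $W$ attains the maximum $H_{P',r}$, then $\tilde\psi_{P,r}(W)\geq H_{P',r}/B_m\geq H_{P,r}/B_m^2$, so $W$ is $r$-critical.

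There is at most one $r$-critical subspace of each dimension. Indeed, covolumes satisfy $\Delta(W_1\cap W_2)\Delta(W_1+W_2)\leq\Delta(W_1)\Delta(W_2)$ \cite[Lemma 5.6]{EMM}. If $W_1\neq W_2$ have dimension $k$, then their intersection and sum have dimensions $k-j$ and $k+j$ for some $j\geq1$. So
\[
H_{P,r}^2\geq\tilde\psi_{P,r}(W_1\cap W_2)\,\tilde\psi_{P,r}(W_1+W_2)\geq Q^{2j^2}\tilde\psi_{P,r}(W_1)\,\tilde\psi_{P,r}(W_2),
\]
and $W_1,W_2$ cannot both be $r$-critical.

Thus $H_{P',r}^\beta$ is at most the sum of $\tilde\psi_{P',r}(W)^\beta$ over $W=0$, $W=\cF$, and at most $d$ other subspaces that do not depend on $P'$. By Lemma \ref{lem:one},
\[
\EE\,H_{P',r}^\beta\lesssim\Big(\frac r{e^{-m}s_P}\Big)^{\beta\eta}+e^{-\beta\eta m}\sum_{\tilde r\in R_P}e^{-\beta\eta|\log(r/\tilde r)|}H_{P,\tilde r}^\beta .
\]
Summing over $r\in R_{P'}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
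Fix $\epsilon>0$. Choose $m$ so large that $C_1e^{-\beta\eta m}\leq1/4$ and $e^{\epsilon m}\geq2$, and take $Q$ from Lemma \ref{lem:drift}. Let $T=\max(F(\Omega),4C_1)$. If $F(P)\leq T$, then $\EE F(P')\leq T/2$, so $F(P')\leq T$ with probability at least $1/2$. Let $\cG_0=\{\Omega\}$, and let $\cG_{n+1}$ consist of the atoms $P'\in\cP_{(n+1)m}$ that lie in a member of $\cG_n$ and have $F(P')\leq T$. Then
\[
X=\bigcap_{n\geq0}\bigcup_{P\in\cG_n}K_P
\]
is a nonempty compact subset of $K_\Omega$.

We show that $X\subset\BA_d$. Let $x\in X$, and let $f\in\Gamma$ be primitive and nonconstant. For each $n$, take $P\in\cG_n$ with $x\in K_P$, and write $s=e^{-mn}$. We have $\tilde\psi_{P,s}(\R f)\leq T^{1/\beta}$. By (T1), this gives
\[
\max(|f(x)|,\,s|\nabla f|)\geq c\,s^{d/(d+1)},
\]
where $c\in(0,1)$ is independent of $n$ and $f$. Take the least $n$ with $s<(c/|\nabla f|)^{d+1}$. Then the maximum is $|f(x)|$, and $s\geq e^{-m}(c/|\nabla f|)^{d+1}$. Hence $|f(x)|\geq e^{-m}c^{d+1}|\nabla f|^{-d}$, which proves \eqref{dual}.

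Now suppose that $\pi_*\mu$ is $\delta$-Frostman. Give $\Omega$ weight $1$, and divide the weight of each $P\in\cG_n$ among its descendants in $\cG_{n+1}$ in proportion to $\mu$. The weight of $P\in\cG_n$ is then at most $2^n\mu(P)$. Cover $X$ by finitely many open balls $B(z_i,\rho_i)$ with $\rho_i<1$, and let $n_i$ be least with $e^{-mn_i}\leq\rho_i$. By compactness, the balls cover $\bigcup_{P\in\cG_N}K_P$ for some $N\geq\max_in_i$. So each member of $\cG_N$ has, for some $i$, an ancestor $P\in\cG_{n_i}$ such that $K_P$ meets the $i$th ball. Adding the weights of these ancestors gives
\[
1\leq\sum_i2^{n_i}\,\pi_*\mu\big(B(z_i,(1+C)\rho_i)\big)\lesssim e^{\epsilon m}\sum_i\rho_i^{\delta-\epsilon}.
\]
Thus $\HD(X)\geq\delta-\epsilon$, and $\epsilon$ was arbitrary.
\end{proof}

We record a consequence that is not needed later. Its hypotheses are a uniform version of the friendliness condition of Kleinbock, Lindenstrauss, and Weiss \cite{KLW}. The corresponding results of \cite{KW,KTV} require \emph{absolute} decay, in which $\sup_{S\cap B}|f|$ below is replaced by $r|\nabla f|$.

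\begin{corollary}\label{cor:friendly}
Let $\mu$ be a $\delta$-Frostman probability measure with compact support $S\subset\R^d$. Suppose that there is $\alpha>0$ such that, uniformly over open balls $B=B(x,r)$ with $x\in S$, over $f\in\cF\setminus\{0\}$, and over $t>0$,
\[
\mu(B(x,2r))\lesssim\mu(B),\qquad \mu\Big\{y\in B:|f(y)|\leq t\sup_{S\cap B}|f|\Big\}\lesssim t^\alpha\mu(B).
\]
Then $\HD(S\cap\BA_d)\geq\delta$.
\end{corollary}

\begin{proof}
By \cite[Theorem 2.1]{KRS}, after reindexing, $S$ has nested Borel partitions $\cP_n$ whose atoms satisfy $S\cap B(x_P,c_1e^{-n})\subset P\subset B(x_P,c_2e^{-n})$ for some $x_P\in S$. Take $\Omega=S$, $\pi=\mathrm{id}$, and $K_P=\overline P$. Doubling gives (T2). Doubling and decay on $B(x_P,c_2e^{-n})$ give (T3).

For (T1), let $x\in S$ and $r<\diam(S)/2$, and put $\ell=\diam(S\cap B(x,r))$. Let $y$ be a point of $S\setminus B(x,r)$ nearest to $x$, and put $R=|y-x|$ and $f(z)=(z-x)\cdot(y-x)/R$. Then $|f|\leq\ell$ on $S\cap B(x,R)$, while $f(y)=R$. So $\mu(B(x,R))\lesssim(\ell/R)^\alpha\mu(B(x,2R))$, and doubling gives $\ell\gtrsim R\geq r$. Theorem \ref{thm:tree} now applies.
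\end{proof}

\section{Some results on self-affine sets}\label{sec:affine}

From now on $\Phi$ is an affine IFS whose limit set $\Lambda=\Lambda_\Phi$ is nonplanar.

\begin{definition}
A finite set $\cW$ of nonempty words is \emph{spanning} if no hyperplane meets all of the sets $\phi_w(\Lambda)$, $w\in\cW$. Let $\cW$ be spanning, let $L\geq1$, and let $\cA_1,\cA_2,\ldots\subset E^L$ be nonempty. The associated \emph{block measure} is the law of $\pi(w_1u_1w_2u_2\cdots)$, where $w_n\in\cW$ and $u_n\in\cA_n$ are chosen independently and uniformly. We call $w_nu_n$ the $n$th \emph{block}.
\end{definition}

Spanning sets exist: take long prefixes of the codes of $d+1$ affinely independent points of $\Lambda$. A spanning set remains spanning if each word is replaced by a positive power of itself.

\begin{proposition}\label{prop:block}
If some block measure is $\delta$-Frostman, then $\HD(\Lambda\cap\BA_d)\geq\delta$.
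\end{proposition}

\begin{proof}
Let $\Omega=\prod_n(\cW\times\cA_n)$, with the product of the uniform measures. Let $\cP_k$ be the partition into cylinders according to the shortest initial string of blocks $v$ with $\|M_v\|\leq e^{-k}$, and let $K_P=\phi_v(\Lambda)$. Only finitely many different blocks occur. So $\|M_v\|\asymp e^{-k}$, and passing from $\cP_k$ to $\cP_{k+1}$ adds a bounded number of blocks. This gives (T2). It also gives (T1), since $\diam\phi_v(\Lambda)\asymp\|M_v\|$ by nonplanarity.

For (T3), we may replace $f$ by $f\circ\phi_v$ and shift the sequence $(\cA_n)$. So it suffices to treat $P=\Omega$, with constants independent of $(\cA_n)$. Write $\|f\|=\max_\Lambda|f|$. By compactness of the unit sphere of $\cF$, there is $c\in(0,1)$ such that for every $f\neq0$:
\begin{itemize}
\item some $w(f)\in\cW$ satisfies $|f|\geq c\|f\|$ on $\phi_{w(f)}(\Lambda)$;
\item $\|f\circ\phi_{wu}\|\geq c\|f\|$ for all $w\in\cW$ and $u\in E^L$.
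\end{itemize}
Let $v_j$ be the string of the first $j$ blocks. If $|f(\pi(w_1u_1\cdots))|<c^n\|f\|$, then $w_j\neq w(f\circ\phi_{v_{j-1}})$ for $j=1,\dots,n$. This has probability $(1-1/\#\cW)^n$, which proves (T3). Now apply Theorem \ref{thm:tree}.
\end{proof}

Next we recall the Ledrappier--Young formula. Let $\nu$ be an ergodic measure, extended to the two-sided shift $(E^\Z,\sigma)$. Write $\omega^-=(\omega_n)_{n\leq0}$ for the past, and note that $\pi(\omega)$ depends only on $(\omega_n)_{n\geq1}$. Let $0<\chi_1<\cdots<\chi_\ell$ be the distinct Lyapunov exponents of the cocycle $M_{\omega|n}^{-1}$. Oseledets' theorem gives equivariant splittings
\[
\R^d=U^j_\omega\oplus V^j_\omega\qquad(0\leq j\leq\ell),
\]
where $U^j_\omega$ is the sum of the Oseledets spaces with exponents $\chi_1,\dots,\chi_j$, and $V^j_\omega$ is the sum of the others. The space $V^j_\omega$ depends only on $\omega^-$. Define the conditional entropies
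\[
h_j=H_\nu\big(\omega_1\,\big|\,\omega^-,\ \pi(\omega)+V^j_\omega\big).
\]
Then $h_0\geq h_1\geq\cdots\geq h_\ell$, and $h_0$ is the entropy of $\nu$.

\begin{theorem}[Feng {\cite[\S1.2]{Feng}}]\label{thm:feng}
For any affine IFS and any ergodic $\nu$, the measure $\pi_*\nu$ is exact dimensional, and
\[
\HD(\pi_*\nu)=\sum_{j=1}^\ell\frac{h_{j-1}-h_j}{\chi_j}.
\]
\end{theorem}

The next result is known under separation conditions \cite{McMullen,LG,Baranski}. The telescoping argument goes back to those papers. We apply it to the entropies of the measure itself, which makes separation unnecessary.

\begin{proposition}\label{prop:carpet}
For every self-affine carpet, $\HD(\Lambda)=\sup_n\DynD(\Phi^n)$.
\end{proposition}

\begin{proof}
The inequality $\geq$ is trivial. Let $0<\delta<\HD(\Lambda)$. By Frostman's lemma, there is a probability measure on $E^\N$ whose image under $\pi$ is $\delta$-Frostman. Fix $J\in\N$ and let $T\in\N$ tend to infinity. Implied constants may depend on $J$ but not on $T$.

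For $\omega\in E^\N$, write $a(n)=-\log|\phi'_{\omega|n,1}|$ and $b(n)=-\log|\phi'_{\omega|n,2}|$. After exchanging the coordinates if necessary, $a(T)\leq b(T)$ with probability at least $1/2$. For such $\omega$, let $n_0=T$, and let $n_{k+1}$ be the least $n$ with $b(n)\geq a(n_k)$. Write $a_k=a(n_k)$ and $b_k=b(n_k)$. By induction, for $k\leq J$,
\[
n_{k+1}\leq n_k,\qquad a_k\leq b_k,\qquad b_{k+1}=a_k+O(1),\qquad a_k\asymp b_k\asymp T .
\]
The numbers $a(n)$ and $b(n)$ depend only on how often each letter occurs in $\omega|n$. So the tuple $(n_k,a_k,b_k)_{k\leq J}$ takes $T^{O(1)}$ values, and it is constant on an event of probability at least $T^{-O(1)}$. We condition on this event.

Write $(X,Y)=\pi(\omega)$, $X_t=\lfloor e^tX\rfloor$, and $Y_t=\lfloor e^tY\rfloor$. Using Shannon entropy, put $g(t)=H(X_t)\leq t+O(1)$ and $A_k=H(X_{a_k},Y_{b_k})$. The Frostman bound and the chain rule give
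\[
\delta b_k-O(\log T)\leq H(X_{b_k},Y_{b_k})\leq A_k+g(b_k)-g(a_k)+O(1).
\]
Let $D_k=g(a_k)(1/a_k-1/b_k)+A_k/b_k$. Dividing by $b_k$ and using $b_{k+1}=a_k+O(1)$, we obtain
\[
\delta\leq D_k+\frac{g(b_k)}{b_k}-\frac{g(b_{k+1})}{b_{k+1}}+o(1).
\]
Summing over $0\leq k<J$ shows that $D_k\geq\delta-1/J-o(1)$ for some $k$.

For this $k$, let $p$ be the law of $u=\omega|n_k$. Let $(X',Y')$ be the point coded by $u$ followed by independent words of law $p$. Its law $\lambda$ is the image of a Bernoulli measure for $\Phi^{n_k}$. Both $(X,Y)$ and $(X',Y')$ lie in $\phi_u([0,1]^2)$, a rectangle with sides $e^{-a_k}$ and $e^{-b_k}$. Hence the mutual informations satisfy
\[
I(u;X')\geq g(a_k)-O(1),\qquad I(u;(X',Y'))\geq A_k-O(1).
\]
The Lyapunov exponents are $a_k$ and $b_k$, and if they differ then $V^1$ is the vertical axis. Since the past is independent of the future, Theorem \ref{thm:feng} reads
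\[
\HD(\lambda)=I(u;X')\Big(\frac1{a_k}-\frac1{b_k}\Big)+\frac{I(u;(X',Y'))}{b_k}\geq D_k-o(1).
\]
Now let $T\to\infty$, then $J\to\infty$, and then $\delta\to\HD(\Lambda)$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

By Proposition \ref{prop:block}, our task is to find block measures with large Frostman exponents. We treat good sponges first and then prove Theorem \ref{thm:affine}. The case $d=2$ of Theorem \ref{thm:sponge} follows from Proposition \ref{prop:carpet} and Theorem \ref{thm:affine} applied to the iterates $\Phi^n$.

\subsection*{Proof of Theorem \ref{thm:sponge} for good sponges}
Fix $\delta,\epsilon>0$ with $\delta+\epsilon<\HD(\Lambda)$, and fix a spanning set $\cW$. Choose $\chi,\kappa>0$ such that $|\phi_{a,i}'|\leq e^{-\chi}$ and $|\phi'_{w,i}|\geq e^{-\kappa}$ for all $a\in E$, $w\in\cW$, and $i\in D$. Let $L$ be so large that $(L+1)^{\#E/(L\chi)}\leq e^\epsilon$.

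A \emph{class} is an orbit in $E^L$ of the group permuting the $L$ positions. There are at most $(L+1)^{\#E}$ classes, and $|\phi'_{u,i}|$ depends only on $i$ and the class of $u$. For a sequence of classes $\mathbf A=(\cA_n)_{n\geq1}$ and $t\in\N$, put $n(t)=\lfloor t/(L\chi)\rfloor+1$ and
\[
I_n(t)=\{i\in D:|\phi'_{u_1\cdots u_{n-1},i}|\geq e^{-t}\},\qquad N(\mathbf A,t)=\prod_{n=1}^{n(t)}\#\pi_{I_n(t)}(\cA_n),
\]
where $u_k\in\cA_k$ are arbitrary. Note that $I_n(t)=\emptyset$ for $n>n(t)$, and that $N(\mathbf A,t)$ depends only on $\cA_1,\dots,\cA_{n(t)}$.

We claim that some $\mathbf A$ satisfies
\begin{equation}\label{many}
N(\mathbf A,t)\geq e^{\delta t}\quad\text{for all large }t .
\end{equation}
The words $\pi_{I_n(t)}(u_n)$, $n\leq n(t)$, determine each coordinate of $\pi(u_1u_2\cdots)$ to within $e^{-t}$. So the points whose first $n(t)$ classes agree with $\mathbf A$ are covered by $N(\mathbf A,t)$ cubes of side $e^{-t}$. Let $Z_t$ be the union of these cubes over all choices of $n(t)$ classes with $N(\mathbf A,t)<e^{\delta t}$. It consists of $\lesssim e^{(\delta+\epsilon)t}$ cubes. If the claim failed, every point of $\Lambda$ would lie in infinitely many $Z_t$. This would give $\HD(\Lambda)\leq\delta+\epsilon$, a contradiction.

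Let $\mu$ be the block measure defined by $\cW$ and a sequence satisfying \eqref{many}. Put $\theta=\min\{|\phi'_{u,i}|:u\in E^L,\ i\in D\}$, and let $B$ be a ball of radius $\rho_t=\theta e^{-t-\kappa n(t)}$. Fix $n\leq n(t)$ and condition on $v=w_1u_1\cdots w_{n-1}u_{n-1}w_n$. The set
\[
I=\{i\in D:|\phi'_{v,i}|\geq e^{-t-\kappa n(t)}\}
\]
is good and contains $I_n(t)$, and $\pi_I(\phi_v^{-1}(B))$ lies in a cube of side $2\theta$.

Consider the boxes $\pi_I(\phi_u([0,1]^d))$, one for each element of $\pi_I(\cA_n)$. They are translates of one another with sides at least $\theta$. Their interiors are disjoint, as one sees by applying the goodness of $I$ at the first letter where two projected words differ. So at most $4^d$ of them meet the cube. The fibers of $\pi_I$ in $\cA_n$ all have the same size, because permutations of positions act transitively on $\cA_n$ and commute with $\pi_I$. Therefore the conditional probability that $\phi_{vu_n}([0,1]^d)$ meets $B$ is at most
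\[
\frac{4^d}{\#\pi_I(\cA_n)}\leq\frac{4^d}{\#\pi_{I_n(t)}(\cA_n)} .
\]
Multiplying over $n$ gives $\mu(B)\leq4^{dn(t)}e^{-\delta t}$ for large $t$. Since $n(t)=t/(L\chi)+O(1)$, the measure $\mu$ is Frostman with exponent
\[
\frac{\delta-d\log(4)/(L\chi)}{1+\kappa/(L\chi)} .
\]
This tends to $\delta$ as $L\to\infty$. Proposition \ref{prop:block} gives $\HD(\Lambda\cap\BA_d)\geq\delta$, and $\delta<\HD(\Lambda)$ was arbitrary.\qed

\subsection*{Proof of Theorem \ref{thm:affine}}
Fix an ergodic measure $\nu$, with the notation of Theorem \ref{thm:feng}. Let $K$ be the closed $1$-neighborhood of $\Lambda$, so that $\phi_a(K)\subset K$ for all $a\in E$. We need a large set of words whose cylinders do not pile up along the strongly contracted directions.

\begin{lemma}\label{lem:words}
For every $\epsilon>0$ there are a spanning set $\cW$, an integer $L$, a set $\cA\subset E^L$ with $\#\cA\geq e^{L(h_0-\epsilon)}$, and nonempty families $\cV_1,\dots,\cV_\ell$ of linear subspaces of $\R^d$, such that for all $j$, all $V\in\cV_j$, and all $w\in\cW$:
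\begin{enumerate}
\item[(i)] $M_{wu}^{-1}V\in\cV_j$ for all $u\in\cA$;
\item[(ii)] $\dist(M_{wu}^{-1}y,M_{wu}^{-1}V)\leq e^{L(\chi_j+\epsilon)}\dist(y,V)$ for all $u\in\cA$ and $y\in\R^d$;
\item[(iii)] each translate of $V$ meets $\phi_{wu}(K)$ for at most $e^{L(h_j+\epsilon)}$ words $u\in\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout the proof, implied constants are independent of $L$.

\emph{Step 1: the spanning set.} Choose a point $(U^j,V^j)_{j=1}^\ell$ in the support of the law of $(U^j_\omega,V^j_\omega)_{j=1}^\ell$, with $U^j\oplus V^j=\R^d$ for all $j$. Fixing bases of these spaces, consider the polynomial $p(M)=\prod_j\det(MU^j,V^j)$, which is nonzero at the identity. If $M$ is invertible, the operator $g\mapsto g(M\,\cdot)$ is invertible on the polynomials of degree at most $\deg p$. By the Cayley--Hamilton theorem, the identity operator is a linear combination of its positive powers. Hence $p(M^n)\neq0$ for some $n\geq1$.

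Replacing the words of any spanning set by suitable powers, we obtain a spanning set $\cW$ such that $M_w^{-1}V^j$ is complementary to $U^j$ for all $w\in\cW$ and all $j$. Choose compact neighborhoods $\cU_j$ of $U^j$ and $\cV_j$ of $V^j$ in the Grassmannians, so small that $M_w^{-1}V$ is complementary to $U$ for all $U\in\cU_j$, $V\in\cV_j$, and $w\in\cW$. The projections onto $U$ along $M_w^{-1}V$ then have uniformly bounded norms.

\emph{Step 2: predicting the next letter.} For some $k\in\N$ there are strictly positive probability vectors $q_j(\,\cdot\mid v,S)$ on $E$, depending on a word $v\in E^k$ and continuously on an affine subspace $S$ of dimension $\dim V^j$, such that
\[
\theta_j(\omega)=-\log q_j\big(\omega_1\mid\omega_{1-k}\cdots\omega_0,\ \pi(\omega)+V^j_\omega\big)\quad\text{satisfies}\quad\int\theta_j\,d\nu<h_j+\frac\epsilon3 .
\]
Indeed, the true conditional law of $\omega_1$ given $(\omega^-,\pi(\omega)+V^j_\omega)$ gives the integral $h_j$. Approximate this law in $L^1$ by continuous probability vectors that involve only finitely many letters of the past. Mixing with a small fixed multiple of the uniform vector makes the logarithms bounded, so that the integrals converge, and raises the limit by as little as we like.

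\emph{Step 3: the long words.} By Egorov's theorem, there is a set $Y$ with $\nu(Y)>0$ on which $U^j_\omega\in\cU_j$, on which $V^j_\omega$ lies in a fixed compact subset of the interior of $\cV_j$, and on which the following limits are uniform:
\begin{gather*}
-\frac1n\log\nu([\omega|n])\to h_0,\qquad \frac1n\sum_{i=0}^{n-1}\theta_j(\sigma^i\omega)\to\int\theta_j\,d\nu,\\
\frac1n\log\max_{y\in U^j_\omega,\,|y|=1}|M_{\omega|n}^{-1}y|\to\chi_j,\qquad
\frac1n\log\min_{y\in V^j_\omega,\,|y|=1}|M_{\omega|n}^{-1}y|\to\chi_{j+1}\quad(j<\ell).
\end{gather*}
By ergodicity, $\nu(Y\cap\sigma^{-L}Y)\geq\nu(Y)^2/2$ for infinitely many $L$. Take such an $L$, sufficiently large, and put
\[
\cA=\{\omega|L:\omega\in Y\cap\sigma^{-L}Y\}.
\]
The first limit gives $\#\cA\geq e^{L(h_0-\epsilon)}$.

\emph{Step 4: proof of (i) and (ii).} Let $u=\omega|L$ with $\omega\in Y\cap\sigma^{-L}Y$. Let $V'=M_w^{-1}V$, and let $\Pi$ be the projection onto $U^j_\omega$ along $V'$, so that $\|\Pi\|\lesssim1$. We have $V'=\{y-\Pi y:y\in V^j_\omega\}$. Since $\chi_j<\chi_{j+1}$, the last two limits show that
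\begin{equation}\label{attract}
\dist\big(M_{\omega|n}^{-1}V',\,V^j_{\sigma^n\omega}\big)\to0\quad(n\to\infty)
\end{equation}
in the Grassmannian, uniformly in $\omega\in Y$, $V$, and $w$. (For $j=\ell$ both spaces are zero.) Taking $n=L$ and using $\sigma^L\omega\in Y$ gives (i). For (ii), put $y'=M_w^{-1}y$. Then $|\Pi y'|\lesssim\dist(y',V')\lesssim\dist(y,V)$, so
\[
\dist(M_u^{-1}y',M_u^{-1}V')\leq|M_u^{-1}\Pi y'|\lesssim e^{L(\chi_j+\epsilon/2)}\dist(y,V).
\]

\emph{Step 5: proof of (iii).} Let $S$ be the preimage under $\phi_w$ of the given translate of $V$. The formula
\[
q_S(u)=(\#E)^{-k}\prod_{n=k}^{L-1}q_j\big(u_{n+1}\mid u_{n-k+1}\cdots u_n,\ \phi_{u|n}^{-1}(S)\big)
\]
defines a probability vector on $E^L$. Suppose that $u=\omega|L$ is as in Step 4 and that $\phi_u(K)$ meets $S$. Then $\phi_{u|n}^{-1}(S)$ meets the set $\phi_{u_{n+1}\cdots u_L}(K)\subset K$. This set contains $\pi(\sigma^n\omega)$, and its diameter is exponentially small in $L-n$. Together with \eqref{attract}, this shows that $\phi_{u|n}^{-1}(S)$ is as close as we like to $\pi(\sigma^n\omega)+V^j_{\sigma^n\omega}$ for $n_0\leq n\leq L-n_0$, where $n_0$ is a large number independent of $L$.

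On the compact set of affine subspaces that meet $K$, the function $\log q_j$ is bounded and uniformly continuous. So for suitable $n_0$, the factors of $q_S(u)$ with $n_0\leq n\leq L-n_0$ are at least $\exp(-\theta_j(\sigma^n\omega)-\epsilon/3)$, and the other factors are bounded below. Hence $q_S(u)\gtrsim e^{-L(h_j+2\epsilon/3)}$. Since $q_S$ has total mass $1$, there are at most $e^{L(h_j+\epsilon)}$ such words $u$ once $L$ is large.
\end{proof}

Let $\mu$ be the block measure defined by $\cW$ and the constant sequence $\cA_n=\cA$. Fix a ball $B=B(z,\rho)$ with $\rho\leq1$, and put
\[
n_j=\Big\lfloor\frac{\log(1/\rho)}{L(\chi_j+\epsilon)}\Big\rfloor\quad(1\leq j\leq\ell),\qquad n_{\ell+1}=0 .
\]
Suppose that $n_{j+1}<n\leq n_j$, and fix $V\in\cV_j$. Condition on the string $v$ of the first $n-1$ blocks and on $w_n=w$. If $\phi_{vwu}(\Lambda)$ meets $B$, then $n$ applications of (i) and (ii) show that $\phi_{vwu}^{-1}(z+V)$ passes within $\rho e^{nL(\chi_j+\epsilon)}\leq1$ of $\Lambda$. So $\phi_{wu}(K)$ meets $\phi_v^{-1}(z+V)$, which is a translate of $M_v^{-1}V\in\cV_j$. By (iii), this has conditional probability at most $e^{-L(h_0-h_j-2\epsilon)}$. Multiplying over $n$ and summing by parts, we get
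\begin{align*}
-\log\mu(B)&\geq L\sum_{j=1}^\ell(n_j-n_{j+1})(h_0-h_j-2\epsilon)
=L\sum_{j=1}^\ell n_j(h_{j-1}-h_j)-2\epsilon Ln_1\\
&\geq\Big(\sum_{j=1}^\ell\frac{h_{j-1}-h_j}{\chi_j+\epsilon}-\frac{2\epsilon}{\chi_1}\Big)\log\frac1\rho-Lh_0 .
\end{align*}
So $\mu$ is Frostman with the exponent in parentheses. By Theorem \ref{thm:feng}, this exponent tends to $\HD(\pi_*\nu)$ as $\epsilon\to0$. Proposition \ref{prop:block} gives $\HD(\Lambda\cap\BA_d)\geq\HD(\pi_*\nu)$, which proves the theorem.\qed

\section{Open questions}\label{sec:open}

Our results leave the following problems open.

\begin{question}
Does $\BA_d$ have full Hausdorff dimension in every nonplanar self-affine set? By Proposition \ref{prop:block}, it would be enough to show that the Frostman exponents of block measures always approach $\HD(\Lambda)$. We do not know this even for sponges with overlaps in $\R^3$.
\end{question}

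\begin{question}
Does Theorem \ref{thm:tree} hold for weighted badly approximable points?
\end{question}

\appendix
\section{A carpet with one badly approximable point}\label{app}

We prove Proposition \ref{prop:one}. Let $\xi=2^{1/3}$ and $x_0=(\xi-1,\xi^2-1)\in(0,1)^2$. Let a prime denote a fixed non-real embedding of $\Q(\xi)$. The map $f\mapsto f(x_0)$ identifies $\Gamma$ with $\Z[\xi]$. For $f\in\Gamma\setminus\{0\}$, the field norm gives $|f(x_0)|\,|f(x_0')|^2\geq1$. By \eqref{dual} this implies the classical fact that $x_0\in\BA_2$.

The number $u=\xi-1\in(0,1)$ is a unit, so $|u'|=u^{-1/2}$. No positive power of $u'$ is real. Indeed, such a power would lie in $\Q(\xi')\cap\R=\Q$, and would then equal the same power of $u$. Let $f_n\in\Gamma$ satisfy $f_n(x_0)=u^n$, and put $q_n=\nabla f_n$. Then
\[
q_n\cdot(x_0'-x_0)=(u')^n-u^n .
\]
The map $q\mapsto q\cdot(x_0'-x_0)$ is an $\R$-linear isomorphism $\R^2\to\mathbb C$, since the ratio of the two coordinates of $x_0'-x_0$ is $\xi'+\xi\notin\R$. Hence $|q_n|^2u^n\asymp1$, and every unit vector is a limit point of $q_n/|q_n|$.

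For $v\in\R^2$ with $q_n\cdot v\neq0$, the function $t\mapsto f_n(x_0+tv)$ vanishes at $t_n(v)=-u^n/(q_n\cdot v)$. For $N\in\N$ and an open interval $J\not\ni0$ with rational endpoints, consider the open set
\[
O_{J,N}=\{v\in\R^2:t_n(v)\in J\text{ for some }n\geq N\}.
\]
This set is dense. Indeed, given $v\in\R^2$ and $t\in J$, pass to a subsequence along which $q_n\cdot v/|q_n|\to0$. Then the vectors $v_n=v-(q_n\cdot v+u^n/t)\,q_n/|q_n|^2$ tend to $v$ and satisfy $t_n(v_n)=t$.

By Baire's theorem, there is a vector $v$ in all the sets $O_{J,N}$ such that both coordinates of $v$ are nonzero and $x_1=x_0+v\in(0,1)^2$. Every $t\neq0$ is the limit of $t_n(v)$ along some subsequence, and along that subsequence
\[
|q_n|^2\,|f_n(x_0+tv)|=|q_n|^2u^n\,\Big|1-\frac t{t_n(v)}\Big|\to0 .
\]
By \eqref{dual}, $x_0$ is the only badly approximable point on the line $x_0+\R v$.

For small $\lambda>0$, the two maps $x\mapsto x_i+\lambda(x-x_i)$, $i=0,1$, send $[0,1]^2$ to squares with disjoint projections on both axes. So they generate a Bara\'nski carpet. It has dimension $\log2/\log(1/\lambda)>0$, lies in the line $x_0+\R v$, and contains $x_0$.\qed

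\end{document}
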